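\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ranks of Mumford--Tate groups via antipodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ without repeated simple factors, and let $n$ be the rank of its Mumford--Tate group or of one of its $\ell$-adic monodromy groups. We give a short proof of Orr's lower bounds for $n$. It rests on the observation that the weights form an antipodal set, and it uses neither $p$-adic Hodge theory nor the distribution of primes. The proof gives $g\le (n-1)2^n$. This improves Orr's bound in the noncommutative case and has the correct order of growth.
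\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\ge1$ over $\C$ or over a number field. In the first case let $G$ be its Mumford--Tate group, and in the second the identity component of its $\ell$-adic monodromy group. Write $n$ for the rank of $G$. Endomorphisms and subvarieties of $A$ are always taken over an algebraically closed field, and $\log$ is the natural logarithm. We prove the following two theorems.

\begin{theorem}\label{thm:comm}
If $\End A$ is commutative, then $n\ge\log_2 g+2$.
\end{theorem}

\begin{theorem}\label{thm:general}
If the simple abelian subvarieties of $A$ are pairwise non-isogenous, then $n\ge2$ and
\begin{equation}\label{eq:new}
g\le (n-1)\,2^n .
\end{equation}
In particular,
\begin{equation}\label{eq:orr}
n+\alpha(n)\sqrt{n\log n}\ \ge\ \log_2 g+2,
\end{equation}
where $\alpha$ is a function with $\alpha(n)<2$ for all $n\ge2$ and $\alpha(n)\to1/\log2$ as $n\to\infty$.
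\end{theorem}

Theorem~\ref{thm:comm} and inequality \eqref{eq:orr} are the main results of Orr \cite{Orr}. For varieties with complex multiplication, Theorem~\ref{thm:comm} goes back to Ribet \cite{Ribet}. Orr suggested that $\alpha$ might be replaced by a function tending to $0$, and \eqref{eq:new} confirms this. We treat only abelian varieties, and not the abstract Mumford--Tate triples also considered in \cite{Orr}.

Like Orr, we bound the number of weights of $G$ and then their multiplicities. His count of the weights relies, in the $\ell$-adic case, on Pink's theorem on Hodge cocharacters \cite{Pink}, and so on $p$-adic Hodge theory. His bound for the multiplicities uses work of Tits and of Larsen and Pink, a separate argument for totally real centres based on Albert's classification, and estimates of Landau and Massias for the largest order of a permutation.

Our proof starts from one geometric property: any two weights lie on parallel supporting hyperplanes of the convex hull of all the weights. Such a set is called \emph{antipodal}. In the $\ell$-adic case the property follows from a congruence for the trace of a ratio of two Frobenius eigenvalues. A comparison of volumes then bounds the number of weights. The same property shows that when several simple factors combine to allow large multiplicities, the number of weights drops enough to compensate. This is why no estimate involving primes is needed. Apart from standard facts on abelian varieties, root systems and reductive groups, we use three results, all of which Orr also uses: Faltings' theorem, Serre's theorem on Frobenius tori, and the structure of the Brauer group of a number field.

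Several of the ideas are borrowed. The volume argument is that of Danzer and Gr\"unbaum \cite{DG}. The congruence argument appears in Ogus \cite{Ogus}. Tankeev \cite[Theorem~2.5]{Tankeev} applied it to Galois-stable sets of ratios of eigenvalues, in order to prove that the weights are minuscule in certain cases where $\End A$ has centre $\Z$. Bounding multiplicities through the centre of $G^\der$ and class field theory is Orr's idea, and Lemma~\ref{lem:descent}, which we prove directly, is a special case of the theory of Tits \cite{Tits}. Lemma~\ref{lem:one} is modelled on a familiar property of symplectic representations of Shimura data \cite[\S1.3]{Deligne}.

Section~\ref{sec:def} sets up the notation and proves antipodality. Section~\ref{sec:count} counts the weights and gives Theorem~\ref{thm:comm}. Section~\ref{sec:mult} bounds the multiplicities and gives Theorem~\ref{thm:general}. Section~\ref{sec:example}, which is not needed for the proofs, shows that \eqref{eq:new} is optimal up to a constant factor.

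\section{Weights: definitions and antipodality}\label{sec:def}

Under the hypothesis of either theorem, $\End A\otimes\Q$ is a product of division algebras $D_i$. Let $E_i$ be the centre of $D_i$, let $m_i^2=\dim_{E_i}D_i$, and put $E=\prod E_i$. For a ring homomorphism $\sigma\colon E\to\Qbar$ which factors through $E_i$, put $m_\sigma=m_i$. We fix embeddings of $\Qbar$ into $\C$ and into $\Qbar_q$ for every prime $q$.

In the Mumford--Tate case let $F=\Q$ and $V=H_1(A,\Q)$. In the $\ell$-adic case let $F=\Q_\ell$ and let $V$ be the rational Tate module. In both cases $G\subset\GL(V)$ is connected and reductive, and
\begin{equation}\label{eq:end}
\End_G V=\End A\otimes F .
\end{equation}
This is standard Hodge theory in the first case and Faltings' theorem \cite{Faltings} in the second. Hence
\begin{equation}\label{eq:dec}
V\otimes\bar F=\bigoplus_\sigma W_\sigma^{\oplus m_\sigma},
\end{equation}
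where the $W_\sigma$ are irreducible and pairwise non-isomorphic, and $E$ acts on the summand indexed by $\sigma$ through $\sigma$.

\begin{definition}
Let $X\cong\Z^n$ be the character group of a maximal torus $T$ of $G$. Let $\Omega_\sigma\subset X$ be the set of weights of $W_\sigma$, and put $\Omega=\bigcup\Omega_\sigma$. Let $\Gamma$ be the group of automorphisms of $X$ which permute the sets $\Omega_\sigma$.
\end{definition}

Since $V$ is faithful, $\Omega$ generates $X$, and so $\Gamma$ is finite. The Weyl group of $G$ preserves each $\Omega_\sigma$. Up to isomorphism, these data do not depend on $T$.

\begin{proposition}\label{prop:anti}
\leavevmode
\begin{enumerate}
\item[(a)] The set $\Omega$ has at least two elements and lies in an affine hyperplane of $X_\R$ not containing $0$. In particular $n\ge2$.
\item[(b)] There is a linear form $\nu$ on $X_\R$ with $\nu(\Omega)\subset[0,1]$ such that, for any distinct $\omega,\omega'\in\Omega$, some $\gamma\in\Gamma$ satisfies $|\nu(\gamma\omega)-\nu(\gamma\omega')|=1$.
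\end{enumerate}
\end{proposition}

\subsection*{Proof for the Mumford--Tate group}
Let $\mu$ be the cocharacter with weight $1$ on $V^{-1,0}$ and weight $0$ on $V^{0,-1}$. By definition, $G$ is the smallest $\Q$-subgroup of $\GL(V)$ through which $\mu$ factors. The cocharacter $\mu\bar\mu$ of homotheties pairs to $1$ with every weight, and $\mu$ is not scalar. This gives (a).

Take $T$ defined over $\Q$, so that $\Gal(\Qbar/\Q)$ acts on $X$ through $\Gamma$. Let $\nu$ be a cocharacter of $T$ conjugate to $\mu$. Then $\nu(\Omega)=\{0,1\}$. Let $Y$ be the $\Q$-span of the orbit of $\nu$ under the group generated by the Galois and Weyl groups. Being Weyl-stable, $Y$ is the sum of a space of central cocharacters and the coroot spaces of some simple factors of $G_{\Qbar}$. So it is the rational cocharacter space of a maximal torus of a connected normal subgroup $N$. As $Y$ is Galois-stable, $N$ is defined over $\Q$. It contains the image of $\nu$, and hence that of $\mu$. Therefore $N=G$, and the forms $\nu\circ\gamma$ span the dual of $X_\R$. One of them separates $\omega$ from $\omega'$, which gives (b). \qed

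\subsection*{Proof for the $\ell$-adic monodromy group}
Let $K$ be the number field of definition. For a prime $q$, let $G_q$ be the Zariski closure of the image of $\Gal(\bar K/K)$ acting on the rational $q$-adic Tate module $V_q$. We use the following theorem of Serre (see \cite[Theorem~1.2]{LP} and \cite[\S2.3]{Zywina}): \emph{if $G_q$ is connected, then for a set of places of $K$ of density one, Frobenius generates a Zariski dense subgroup of a maximal torus of $G_q$.}

Let $\mathcal L$ be the finite set consisting of $\ell$ and the primes below the finite places at which some $D_i$ ramifies. Choose $a$ with $\ell^a>8g^2$. Finite extensions of $K$ do not change $G$. So we may assume that all endomorphisms of $A$ and all points of $A[\ell^a]$ are defined over $K$, and that $G_q$ is connected for $q\in\mathcal L$. Places with prime residue field have density one. We may therefore choose a place of good reduction, with residue field $\mathbb F_p$ and $p\notin\mathcal L$, at which Serre's conclusion holds for all $q\in\mathcal L$. Let $\pi$ be the Frobenius endomorphism of the reduction.

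Take $T$ to be the torus generated by $\pi$. Then $x\mapsto x(\pi)$ identifies $X$ with the subgroup of $\Qbar^\times$ generated by the eigenvalues of $\pi$. The commutative algebra $E[\pi]\otimes\Q_\ell$ acts faithfully on $V$ \cite[\S19]{Mumford}, so $\Omega_\sigma$ is identified with
\[
\{\varphi(\pi)\ :\ \varphi\colon E[\pi]\to\Qbar\ \text{a homomorphism extending }\sigma\}.
\]
It follows that $\Gal(\Qbar/\Q)$ acts on $X$ through $\Gamma$. The same description applies to each $q\in\mathcal L$, so we also record that
\begin{equation}\label{eq:indep}
\text{$X$ and the $\Omega_\sigma$ are the same for all the groups $G_q$, $q\in\mathcal L$.}
\end{equation}

By Weil's theorem \cite[\S21]{Mumford}, each $\omega(\pi)$ with $\omega\in\Omega$ is an algebraic integer of absolute value $\sqrt p$. Hence $p/\omega(\pi)$, its complex conjugate, is also an algebraic integer. The linear form $x\mapsto\log|x(\pi)|$ is constant and non-zero on $\Omega$, and $\omega(\pi)$ is irrational, so it has a second conjugate. This gives (a).

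Let $\val$ be a $p$-adic valuation of $\Qbar$ with $\val(p)=1$, and put $\nu(x)=\val(x(\pi))$. Then $\nu(\Omega)\subset[0,1]$. Given $\omega\ne\omega'$, let $\delta_1,\dots,\delta_d$ be the distinct conjugates of $\omega(\pi)/\omega'(\pi)\neq1$. Each is a ratio of two eigenvalues. So $d\le4g^2$, $|\delta_j|=1$, and $p\delta_j$ is an algebraic integer. Moreover $\delta_j\equiv1\pmod{\ell^a}$ in $\overline{\Z}_\ell$, because $\pi$ acts trivially on $A[\ell^a]$.

The trace $c=\sum\delta_j$ lies in $p^{-1}\Z$. If it were an integer, we would have $c\equiv d\pmod{\ell^a}$ and $|c-d|\le2d<\ell^a$. Then $c=d$, forcing every $\delta_j$ to equal $1$, which is false. Thus $\val(c)=-1$, and so $\val(\delta_j)=-1$ for some $j$. This gives (b). \qed

\section{Bound for the number of weights}\label{sec:count}

From now on the two cases are treated together.

\begin{proposition}\label{prop:count}
A linear subspace $L\subset X_\R$ of dimension $d$ contains at most $2^{d-1}$ elements of $\Omega$.
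\end{proposition}

\begin{proof}
We may assume that $\Omega\cap L$ is non-empty. Its convex hull $P$ has dimension $e\le d-1$ by Proposition~\ref{prop:anti}(a). For each $\omega\in\Omega\cap L$, the polytope $\frac12(P+\omega)$ lies in $P$ and has $2^{-e}$ times its $e$-dimensional volume. For $\omega\ne\omega'$, Proposition~\ref{prop:anti}(b) gives a form $\nu\circ\gamma$ which maps $P$ to $[0,1]$ and $\{\omega,\omega'\}$ onto $\{0,1\}$. The polytopes $\frac12(P+\omega)$ and $\frac12(P+\omega')$ lie on opposite sides of the hyperplane $\nu\circ\gamma=\frac12$, so they overlap in volume zero. Hence $|\Omega\cap L|\le2^e$.
\end{proof}

\begin{corollary}\label{cor:product}
Let $M=\max m_i$. Then $2g\le M\,|\Omega|\le M\,2^{n-1}$.
\end{corollary}

\begin{proof}
Every $\omega\in\Omega$ is a vertex of the convex hull of $\Omega$. Indeed, a linear form which attains its maximum or minimum over $\Omega$ at $\omega$ takes that same value at each weight occurring in a convex combination equal to $\omega$. By Proposition~\ref{prop:anti}(b), no weight other than $\omega$ can then occur.

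The weights of $W_\sigma$ lie in the convex hull of the Weyl orbit of its highest weight. Being vertices, they belong to that orbit. So they have multiplicity one in $W_\sigma$, and the $\Omega_\sigma$ are disjoint because the $W_\sigma$ are pairwise non-isomorphic. By \eqref{eq:dec}, $2g=\sum m_\sigma|\Omega_\sigma|\le M|\Omega|$. Now apply Proposition~\ref{prop:count} with $L=X_\R$.
\end{proof}

If $\End A$ is commutative, then $M=1$ and $2g\le2^{n-1}$. This proves Theorem~\ref{thm:comm}.

\section{Bound for the multiplicities}\label{sec:mult}

\subsection{A root system attached to the weights}

The roots of $G$ need not be stable under $\Gamma$, and they are not known to be independent of $\ell$. We use instead a root system which depends only on $X$ and the $\Omega_\sigma$. Fix a $\Gamma$-invariant inner product on $X_\R$.

\begin{definition}
A reflection $s\in\Gamma$ is \emph{admissible} if $s\Omega_\sigma=\Omega_\sigma$ for every $\sigma$. Let $\Phi$ be the set of generators of the infinite cyclic groups $(1-s)X$, as $s$ runs over the admissible reflections.
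\end{definition}

If $(1-s)X=\Z\beta$, then $s$ is the orthogonal reflection in $\beta$, and $2(x,\beta)/(\beta,\beta)\in\Z$ for all $x\in X$. Also $\Phi$ is stable under $\Gamma$. So $\Phi$ is a reduced root system in its span, possibly empty.

Each $\beta\in\Phi$ is a difference of two elements of a single $\Omega_\sigma$. To see this, note that $\Z\beta$ is generated by the vectors $\omega-s\omega$ with $\omega\in\Omega$. By Proposition~\ref{prop:anti}(b), the non-zero ones all have length $1$ for the seminorm $\max_\gamma|\nu(\gamma x)|$. Being proportional, they all equal $\pm\beta$. This has two consequences: $\Phi$ has rank at most $n-1$, by Proposition~\ref{prop:anti}(a), and every $\beta\in\Phi$ has $\nu(\gamma\beta)=\pm1$ for some $\gamma\in\Gamma$.

The \emph{index} of an irreducible root system is the index of its root lattice in its weight lattice. It is at most the rank plus one \cite[Plates I--IX]{Bourbaki}. Let $f_1,\dots,f_t$ be the distinct indices of the irreducible components of $\Phi$, and put $f=\lcm(f_1,\dots,f_t)$, with $f=1$ if $t=0$. For each $j$ choose a component $\Phi_j$ of index $f_j$, and let $r_j$ be its rank. After replacing $\Phi_j$ by its image under an element of $\Gamma$, we may assume that it contains a root $\beta_j$ with $\nu(\beta_j)=1$. The $\Phi_j$ are distinct, hence mutually orthogonal, and
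\begin{equation}\label{eq:ranks}
f_j\le r_j+1,\qquad r_1+\dots+r_t\le n-1 .
\end{equation}

\begin{lemma}\label{lem:one}
Each $\omega\in\Omega$ is orthogonal to all but at most one of $\Phi_1,\dots,\Phi_t$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ is orthogonal to neither $\Phi_1$ nor $\Phi_2$. The orbit of $\beta_j$ under the Weyl group of $\Phi_j$ contains $-\beta_j$ and spans $\R\Phi_j$. So after moving $\omega$ by these two Weyl groups, we may assume that $(\omega,\beta_1)>0$ and $(\omega,\beta_2)>0$. Reflecting in $\beta_1$ and $\beta_2$ gives an element $\omega-a_1\beta_1-a_2\beta_2$ of $\Omega$, with $a_1,a_2$ positive integers. This lowers $\nu$ by at least $2$, contradicting $\nu(\Omega)\subset[0,1]$.
\end{proof}

\begin{lemma}\label{lem:centre}
The centre of $G^\der_{\bar F}$ is killed by $f$. In the $\ell$-adic case the same holds with $G_q$ in place of $G$, for every $q\in\mathcal L$.
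\end{lemma}

\begin{proof}
Let $x\in X$. Its orthogonal projection to $\R\Phi$ lies in the weight lattice of $\Phi$. So $fx=y+z$, where $y\in\Z\Phi$ and $z\in X$ is orthogonal to $\Phi$. Each element of $\Phi$ is a difference of two weights of one irreducible representation, so $y$ is trivial on the centre of $G$. The reflections in the Weyl group of $G$ are admissible, so they fix $z$. Thus $z$ vanishes on the coroots of $G$ and is trivial on the maximal torus $T\cap G^\der$ of $G^\der$. Hence $fx$ is trivial on the centre of $G^\der$, for every $x$. The second assertion follows from \eqref{eq:indep}.
\end{proof}

\subsection{Multiplicities and the centre}

\begin{lemma}\label{lem:descent}
Let $H$ be a connected reductive group over a field $k$ of characteristic zero, such that $f$ kills the centre of $H^\der(\bar k)$. Let $U$ be a representation of $H$ over $k$ for which $B=\End_HU$ is central simple over $k$. Then $B^{\otimes f}$ is split.
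\end{lemma}

\begin{proof}
Let $\dim_kB=m^2$, so that $U\otimes\bar k$ is a sum of $m$ copies of an irreducible representation. Choose a pinning $\mathcal P$ of $H$ (a Borel subgroup, a maximal torus in it, and simple root vectors) over a finite Galois extension $k'$ of $k$. The corresponding space $U_0\subset U\otimes\bar k$ of highest weight vectors has dimension $m$ and is stable under $B$.

The group $H^\der(\bar k)$ acts transitively on pinnings, and the stabiliser of each is its centre. For $\tau\in\Gal(\bar k/k)$ choose $h_\tau\in H^\der(\bar k)$ carrying $\tau\mathcal P$ to $\mathcal P$, with $h_\tau=1$ if $\tau$ fixes $k'$. Then $\theta_\tau=h_\tau\circ\tau$ is a semilinear automorphism of $U_0$ commuting with $B$. The element
\[
\theta_\tau\theta_{\tau'}\theta_{\tau\tau'}^{-1}=h_\tau\,\tau(h_{\tau'})\,h_{\tau\tau'}^{-1}
\]
fixes $\mathcal P$, so it is central and acts on $U_0$ as an $f$-th root of unity. The maps $\theta_\tau^{\otimes f}$ therefore define a continuous semilinear action of $\Gal(\bar k/k)$ on $U_0^{\otimes f}$. By Galois descent, its invariants form a $B^{\otimes f}$-module of dimension $m^f$ over $k$. Since $B^{\otimes f}$ is central simple of dimension $m^{2f}$, it is the full endomorphism algebra of this vector space.
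\end{proof}

\begin{proposition}\label{prop:mult}
Every $m_i$ divides $\lcm(2,f)$.
\end{proposition}

\begin{proof}
By class field theory, $m_i$ is the order of $[D_i]$ in the Brauer group of $E_i$, and a class in this group vanishes if it vanishes at every place \cite[Theorems 18.5 and 18.6]{Pierce}. The Brauer group at an infinite place is killed by $2$. So it suffices to show that $f$ kills $[D_i\otimes_{E_i}k]$, where $k$ is the completion of $E_i$ at a finite place at which $D_i$ ramifies. Let $q$ be its residue characteristic.

In the Mumford--Tate case extend $(G,V)$ from $\Q$ to $k$. In the $\ell$-adic case $q\in\mathcal L$, and we extend $(G_q,V_q)$ from $\Q_q$ to $k$. Let $U$ be the subrepresentation on which $E$ acts through the natural map $E\to k$. By \eqref{eq:end}, its endomorphism algebra is $D_i\otimes_{E_i}k$. Lemmas~\ref{lem:centre} and~\ref{lem:descent} now give the claim.
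\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We know that $n\ge2$, and Proposition~\ref{prop:mult} gives $M\le2f_1\cdots f_t$. If $t=0$, then \eqref{eq:new} follows from Corollary~\ref{cor:product}.

Suppose that $t\ge1$. By Lemma~\ref{lem:one}, $\Omega$ is covered by $t$ subspaces, of which the $j$-th is the orthogonal complement of $\bigcup_{i\ne j}\Phi_i$. We apply Proposition~\ref{prop:count} to each of them. By \eqref{eq:ranks} we have $f_i\le2^{r_i}$ and $f_j\le2r_j$, so
\[
2g\ \le\ M|\Omega|\ \le\ 2f_1\cdots f_t\sum_{j}2^{\,n-1-\sum_{i\ne j}r_i}
\ =\ 2^n\sum_j f_j\prod_{i\ne j}\frac{f_i}{2^{r_i}}
\ \le\ 2^{n+1}(n-1).
\]
This is \eqref{eq:new}.

Equivalently, $\log_2g+2\le n+\log_2(4n-4)$. So \eqref{eq:orr} holds with
\[
\alpha(n)=\max\left\{\frac1{\log2},\ \frac{\log_2(4n-4)}{\sqrt{n\log n}}\right\},
\]
which equals $1/\log2$ for large $n$. It remains to check that $\log_2(4n-4)<2\sqrt{n\log n}$. For $n=2$ and $n=3$ the left side is $2$ and $3$ respectively, and the inequality is clear. For $n\ge4$ we have $2\sqrt n\le2^{\sqrt n}$, so $\log_2(4n)\le2\sqrt n$. \qed

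\begin{remark}
Orr's particular function $\alpha$ corresponds to the bound $2g\le g_1(n)2^{n-1}$, where $g_1(n)$ is the maximum of $\lcm(a_j)$ over integers $a_j\ge2$ with $\sum(a_j-1)=n$. This is also covered. By \eqref{eq:ranks} we have $(2-1)+\sum(f_j-1)\le n$. So Proposition~\ref{prop:mult} gives $M\le g_1(n)$, and Corollary~\ref{cor:product} applies.
\end{remark}

\section{An example}\label{sec:example}

We adapt the construction of \cite[\S5.2]{Orr}, using several exterior powers at once. Let $b$ be an odd prime and $E$ an imaginary quadratic field, with embeddings $\sigma,\bar\sigma$. Take a central division algebra $D$ of degree $b$ over $E$ with an involution of the second kind whose unitary group has signature $(1,b-1)$. A very general member $B$ of the associated family of PEL type has dimension $b^2$ and endomorphism algebra $D$, up to passing to the opposite algebra. Its Mumford--Tate group has rank at most $b+1$, and its derived group is a form of $\SL_b$. The $\sigma$-part of $H_1(B,\C)$ is a sum of $b$ copies of the standard representation $S$, on which $\mu$ has weights $(1,0,\dots,0)$. On each constituent of the $\bar\sigma$-part, $\mu$ has weights $(0,1,\dots,1)$. Let $C$ be an elliptic curve with complex multiplication by $E$, for which $\mu$ has weight $0$ at $\sigma$ and weight $1$ at $\bar\sigma$.

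For $1\le r\le(b-1)/2$ consider the polarisable Hodge structure
\[
H_1(B,\Q)^{\otimes_E\, r}\otimes_E H_1(C,\Q)^{\otimes_E\,(1-r)} .
\]
Let $H_r$ be its isotypic component whose $\sigma$-part consists of the copies of $\bigwedge^rS$. The weights of $\mu$ on $H_r$ are $0,1$ at $\sigma$, and $(r-1)+(1-r)=0$ and $r+(1-r)=1$ at $\bar\sigma$. So $H_r$ comes from an abelian variety. The representation $\bigwedge^rS$ occurs once in $S^{\otimes r}$ and is not self-dual for $\SL_b$. Hence $\End H_r=D^{\otimes r}$, a matrix algebra over a division algebra of degree $b$. The corresponding simple abelian variety $A_r$ therefore has dimension $b\binom br$.

These dimensions are distinct, so $A=\prod_rA_r$ satisfies the hypothesis of Theorem~\ref{thm:general}. Its Mumford--Tate group is a quotient of that of $B\times C$. Thus
\[
g=b\,(2^{b-1}-1),\qquad n\le b+3 .
\]
As $b\to\infty$, the ratio $g/\bigl((n-1)2^n\bigr)$ stays bounded away from $0$. For Mumford--Tate groups, \eqref{eq:new} can therefore be improved by at most a constant factor.

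\end{document}
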